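# Classification of Singular Spinor Fields Solving the Dirac Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth, polynomially bounded solutions of the free massive Dirac equation that are everywhere singular in Lounesto's classification. Each of them is either a constant multiple of a Majorana solution or a planar flag-dipole field. The latter is built from an explicit profile along one spacelike direction and an arbitrary massive Majorana field in the orthogonal 2+1 dimensions. No symmetry or decay is assumed, and the growth condition cannot be relaxed to any exponential rate. The known pointwise general form of singular spinors is thereby extended to a general form of the solutions.

## I. Introduction

An algebraic classification of spinors describes the values that a field can take at one point. For a field theory one also needs to know which classes can be maintained throughout space-time by the equation of motion. Lounesto's classification [1] has three regular classes and three singular ones: flag-dipoles, flagpoles and dipoles, or types (4), (5) and (6). Cavalcanti [2] solved the constraints defining the singular classes and tabulated the general spinor of each, as a first step toward their dynamics. The classes were later related to orbits of the spin group [3], and the Dirac equation for singular spinors was put in polar form [4].

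On flag-dipole solutions, the literature offers examples. One appears in gravity with torsion [5]. Singular solutions of the massive equation also occur under the name of degenerate solutions [6], including exponential ones [7] and bounded superpositions of two free plane waves [8]. Recently Fabbri [9] obtained two static solutions of the free equation under five simplifying hypotheses, and left the search for general solutions open. His solutions diverge on an axis and grow exponentially. We know of no earlier result that lists all the singular solutions in a class containing the plane waves and their superpositions.

This paper has two purposes. The first is to construct a family of flag-dipole solutions, which we call planar, depending on an arbitrary complex function of two variables. The second, and the main one, is to prove that among polynomially bounded fields these solutions and the Majorana ones are the only singular solutions.

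The proof shows that the ratio of the two Majorana parts of a singular solution is shared by their positive and negative frequency parts. This forces the ratio to be constant or to depend on a single eikonal function, whose level sets must then be flat. The tools are classical. We use the edge-of-the-wedge theorem [10], the Dirac operator on parallel hypersurfaces [11], and the Riccati equation along nullity lines [12]. Imposing an equation on all parallel fronts at once is an idea from Friedlander's study of progressive waves [13].

In Section II we write the singularity condition in terms of Majorana pairs. In Section III we introduce the planar fields. In Section IV we prove the classification and summarize it in a table.

## II. Bilinear Covariants and Majorana Pairs

We use the Weyl representation of [2],

$$
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma^k=\begin{pmatrix}0&-\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
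\psi=\binom{\psi_R}{\psi_L}=(a,b,c,d)^T,
$$

with coordinates $(t,x^1,x^2,z)$. The field equation is

$$
i\gamma^\mu\partial_\mu\psi=m\psi,\qquad m>0. \tag{1}
$$

The scalar and pseudoscalar bilinears $\sigma$ and $\omega$ are, up to sign, twice the real and imaginary parts of $\psi_L^\dagger\psi_R=ac^*+bd^*$. A spinor is singular when both vanish. By [2], a nonzero singular spinor is of type-(6) if one chiral part vanishes, of type-(5) if $|\psi_R|=|\psi_L|$, and of type-(4) otherwise.

We call a field **singular** if $\sigma=\omega=0$ at every point, zeros of the field being allowed. We call it **tempered** if it is smooth and bounded by a polynomial on $\mathbb R^4$. No bound on its derivatives is required.

The Majorana spinors are the fixed points of the antilinear involution $\psi\mapsto(\sigma_2\psi_L^*,-\sigma_2\psi_R^*)$. They have the form $\hat\xi=(\xi,-\sigma_2\xi^*)$ with $\xi\in\mathbb C^2$. Every spinor is uniquely $\psi=\hat\xi_1+i\hat\xi_2$. Writing $\xi\wedge\xi'=\det(\xi,\xi')$, we find

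$$
\psi_L^\dagger\psi_R=-(\xi_1-i\xi_2)^T\sigma_2(\xi_1+i\xi_2)=-2\,\xi_1\wedge\xi_2. \tag{2}
$$

Thus $\psi$ is singular exactly when $\xi_1$ and $\xi_2$ are linearly dependent over $\mathbb C$.

Gradients and dual bases will refer to $\langle X,Y\rangle=-X^0Y^0+\vec X\cdot\vec Y$. Real vectors act on $\mathbb C^2$ by the *antilinear* maps

$$
X\cdot\xi=i(X^0+X^k\sigma_k)\sigma_2\xi^*.
$$

They satisfy

$$
X\cdot Y\cdot+\,Y\cdot X\cdot=2\langle X,Y\rangle,\qquad
X\cdot Y\cdot-\,Y\cdot X\cdot=2(X^0\vec Y-Y^0\vec X+i\vec X\times\vec Y)\cdot\vec\sigma. \tag{3}
$$

Let $D=\sum e^\mu\cdot\partial_{e_\mu}$, where $e_\mu$ and $e^\mu$ are dual bases. Then $i\gamma^\mu\partial_\mu\hat\xi=\widehat{D\xi}$. Hence (1) says that $\xi_1$ and $\xi_2$ both solve the real-linear equation

$$
D\xi=m\xi. \tag{4}
$$

Since $D^2=\Box=-\partial_t^2+\Delta$, they also solve $\Box\xi=m^2\xi$.

## III. Planar Spinor Fields

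Fix $M\ge m$. Let $\zeta(t,x^1,x^2)$ be a nonzero tempered complex solution of

$$
(\partial_t+iM)\zeta+(\partial_1-i\partial_2)\zeta^*=0. \tag{5}
$$

This is the Majorana equation of mass $M$ in 2+1 dimensions. For instance, $\zeta$ may have arbitrary nonzero Schwartz initial data. Let $F(z)$ and $G(z)$ solve

$$
F'=i(MF-mG),\qquad G'=i(mF-MG),\qquad |F|^2-|G|^2\ne0. \tag{6}
$$

The quantity $|F|^2-|G|^2$ is conserved by these equations. Define

$$
\psi=\big(F\zeta,\;F\zeta^*,\;G\zeta,\;-G\zeta^*\big)^T. \tag{7}
$$

A **planar field** is any transform of (7) by a proper orthochronous Lorentz transformation.

The equations (6) are solved by

$$
\binom FG=c_+\binom{M+p}{m}e^{ipz}+c_-\binom{m}{M+p}e^{-ipz},
\qquad p=\sqrt{M^2-m^2},\quad |c_+|\ne|c_-|, \tag{8}
$$

when $M>m$. When $M=m$ they are solved by

$$
\binom FG=\binom{F_0}{G_0}+imz(F_0-G_0)\binom11,\qquad |F_0|\neq|G_0|. \tag{9}
$$

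In both cases (7) is tempered. It is singular, since $ac^*+bd^*=FG^*|\zeta|^2-FG^*|\zeta|^2=0$. On substituting (7) into (1) and using (5) and its conjugate, the four components reduce to

$$
i(F'-iMF)=mG,\qquad -i(G'+iMG)=mF,
$$

which is (6). So planar fields are tempered singular solutions of (1).

As $|F|\ne|G|$, a planar field is nowhere of type-(5). It is of type-(4) wherever $\zeta FG\neq0$. The simplest example, with $\zeta=e^{-iMt}$ and $c_-=0$, is a sum of two plane waves of the kind found in [8].

## IV. Dynamical Spinor Field Characterization

**Theorem.** *A nonzero tempered solution $\psi$ of (1) is singular if and only if one of the following mutually exclusive alternatives holds.*

1. *$\psi=\lambda\hat\xi$, where $\lambda\in\mathbb C$ is constant and $\xi$ is a tempered solution of (4).*
2. *$\psi$ is a planar field.*

Sufficiency and exclusivity follow from Sections II and III. The rest of this section proves necessity.

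### A. Positive and negative frequencies

Choose a smooth real function $\chi(\varepsilon)$ equal to $0$ for $\varepsilon\le m/3$ and to $1$ for $\varepsilon\ge2m/3$. For a tempered solution $\xi$ of (4), set

$$
\xi^\pm=\chi(\pm i\partial_t)\xi,\qquad H\xi=-i(\xi^+-\xi^-).
$$

The spectrum of $\xi$ lies on the mass shell, so $\xi^\pm=\frac12(\xi\pm iH\xi)$. The operator $H$ is convolution in time with a real kernel. Therefore $H\xi$ also solves (4).

We use the weight $q=(\nu^2/m^2+|x|^2)^{-\nu}$, where $|x|$ is the Euclidean norm on $\mathbb R^4$ and $\nu$ is a large integer. It satisfies $|\nabla q|\le mq$ in the Euclidean sense. The Fourier transform identifies $L^2(q)$ with the Sobolev space $H^{-\nu}$. Hence Fourier multipliers with bounded derivatives are bounded on $L^2(q)$.

We need two standard facts [10, Ch. 2]. Functions holomorphic in opposite local wedges, with equal continuous boundary values on a real open set, extend holomorphically across that set. A function holomorphic in a connected wedge is zero if its distributional boundary value vanishes on an open part of the edge.

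**Lemma 1.** *Let $\xi$ be a tempered solution of (4).*

*(a) The fields $\xi^\pm$ are smooth and belong to $L^2(q)$.*

*(b) They extend holomorphically to the tubes $\{x\mp iy:\ y\text{ future timelike}\}$, continuously up to $y=0$ within closed subcones.*

*(c) Let $O$ be connected, and let $O\to\mathbb R^4$ be a real-analytic local diffeomorphism. Form a finite linear combination, with analytic coefficients on $O$, of pulled-back components of fields $\xi^+$, $(\xi^-)^*$ and their derivatives. If it vanishes on a nonempty open set, it vanishes on $O$. The same holds with the signs exchanged.*

*Proof.* Holomorphy in the tubes follows from the location of the spectrum, and $\xi^\pm\in L^2(q)$ follows from the multiplier bound. For a future unit timelike $y$ and $s>0$,

$$
\xi^+(x-isy)=\int\kappa(\tau-is)\,\xi(x-\tau y)\,d\tau,\qquad
\kappa(\tau)=\frac1{2\pi i\tau}\int\chi'(\varepsilon)e^{-i\varepsilon\tau}d\varepsilon.
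$$

This is a Cauchy-type integral of a smooth function, with a kernel that decreases rapidly at infinity. It converges as $s\downarrow0$, locally uniformly in $x$ and $y$. This proves (b) for $\xi^+$, and $\xi^-$ is treated in the same way.

At $s=0$, with $y=\partial_t$, split the kernel into a compactly supported distribution and a Schwartz function. The first part gives a smooth field. The second gives a Klein–Gordon solution $v$ whose time derivatives are all continuous. Then $(\partial_t^2+\Delta)^jv=(2\partial_t^2+m^2)^jv$ is continuous for every $j$, so $v$ is smooth by elliptic regularity. This proves (a).

The combination in (c) is, near each point, the boundary value of a function holomorphic in a convex wedge. So the interior of its zero set is closed. ∎

The next lemma says that a nonzero positive frequency solution cannot be singular everywhere.

**Lemma 2.** *If $\xi\not\equiv0$ is a tempered solution of (4), then $\xi\wedge H\xi=2i\,\xi^+\wedge\xi^-$ is not identically zero.*

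*Proof.* The field $\Psi=\hat\xi+i\widehat{H\xi}$ is a nonzero positive frequency solution of (1). By (2), its scalar bilinear is $-4\,\mathrm{Re}(\xi\wedge H\xi)$.

Put $\Psi_s=\Psi(t-is,\vec x)$ for $s\geq0$. It is obtained from $\Psi$ by the multiplier $\chi(\varepsilon)e^{-s\varepsilon}$. Thus it is continuous in $s$ with values in $L^2(q)$, and its norm is $O(e^{-sm/4})$. The matrices $i\gamma^k$ are Hermitian, so (1) gives

$$
\partial_s(\Psi_s^\dagger\gamma^0\Psi_s)=-2m|\Psi_s|^2+\partial_k(\Psi_s^\dagger i\gamma^k\Psi_s).
$$

Integrate against $q$ over $\mathbb R^4$ and over $s>0$. The integration by parts is justified by cutting off $q$ and using the norm bound. Since $|\nabla q|\le mq$, we obtain

$$
\int q\,\Psi^\dagger\gamma^0\Psi\;\ge\;m\int_0^\infty ds\int q\,|\Psi_s|^2>0 .
$$

So the scalar bilinear of $\Psi$ does not vanish identically. ∎

From now on $\psi=\hat\xi_1+i\hat\xi_2$ is a tempered singular solution. If $\xi_1\equiv0$ we are in alternative 1, so assume $\xi_1\not\equiv0$. Set

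$$
W=\xi_1\wedge H\xi_1,\qquad \Omega_0=\{W\ne0\}.
$$

By Lemma 2 the open set $\Omega_0$ is nonempty.

**Lemma 3.** *There is a real-analytic function $g:\Omega_0\to\mathbb C$ such that $\xi_2=g\xi_1$ and $H\xi_2=gH\xi_1$.*

*Proof.* By (2), the sum of the three functions

$$
\xi_1^+\wedge\xi_2^+,\qquad \xi_1^-\wedge\xi_2^-,\qquad \xi_1^+\wedge\xi_2^-+\xi_1^-\wedge\xi_2^+
$$

is zero. The spectrum of a product of two functions in $L^2(q)$ lies in the closure of the sum of their spectra, as one sees by approximating them by functions with compact spectrum.

Sums of two momenta on the same sheet of the mass shell satisfy $k_0^2-|\vec k|^2\ge4m^2$, with the sign of $k_0$ given by the sheet. Sums of momenta on opposite sheets satisfy $k_0^2-|\vec k|^2\le0$. The three spectra are therefore disjoint, and each of the three functions vanishes.

On $\Omega_0$ the first two identities give $\xi_2^\pm=g^\pm\xi_1^\pm$. The third becomes $(g^--g^+)\,\xi_1^+\wedge\xi_1^-=0$, so $g^+=g^-=:g$. Locally $g^\pm$ is a quotient of components of $\xi_2^\pm$ and $\xi_1^\pm$ with nonzero denominator. By Lemma 1(b) and the edge-of-the-wedge theorem, $g$ is analytic. ∎

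Write $g=\alpha+i\beta$. For $\xi=\xi_1$ and for $\xi=H\xi_1$, both $\xi$ and $g\xi$ solve (4). Hence

$$
\nabla\beta\cdot\xi+i\,\nabla\alpha\cdot\xi=-2m\beta\,\xi. \tag{10}
$$

The essential point is that these two values of $\xi$ form a basis of $\mathbb C^2$ at each point of $\Omega_0$.

### B. Type-(6) and type-(5)

If one chiral part vanishes on an open set, (1) makes the other vanish there too. So no solution is of type-(6) on an open set.

Suppose next that $\beta\equiv0$ on $\Omega_0$. By (10), the antilinear map $\nabla\alpha\,\cdot$ annihilates a basis, so $\nabla\alpha=0$. Then $\xi_2^\pm=\alpha\xi_1^\pm$ on an open set, with $\alpha$ a real constant. By Lemma 1(c) this holds everywhere. Thus $\psi=(1+i\alpha)\hat\xi_1$, which is alternative 1.

### C. Type-(4)

It remains to treat the case in which

$$
\Omega=\{x\in\Omega_0:\ \beta(x)\ne0\}
$$

is nonempty. We show in five steps that $\psi$ is planar.

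**Step 1. The eikonal function.** On $\Omega$ put $X=-\nabla\beta/(2m\beta)$ and $Y=-\nabla\alpha/(2m\beta)$. By (10), the antilinear map $X\cdot+\,iY\cdot$ fixes a basis. Its square is therefore the identity:

$$
\langle X,X\rangle+\langle Y,Y\rangle+i(Y\cdot X\cdot-\,X\cdot Y\cdot)=1.
$$

By (3) the commutator is traceless, so it vanishes, and then $X$ and $Y$ are linearly dependent. Hence locally $X=n\cos\vartheta$ and $Y=n\sin\vartheta$, where $n$ is an analytic unit spacelike vector field, determined up to sign. This gives

$$
dg=-2im\beta e^{-i\vartheta}\langle n,dx\rangle. \tag{11}
$$

So $g$ has rank one, and its local image is a curve in a half-plane $\pm\beta>0$. Parametrize this curve by $w$, with constant speed $2m$ for the hyperbolic metric $|dg|/|\beta|$. Then $n=\nabla w$, and $g$ and $\vartheta$ are functions of $w$ alone.

Define

$$
f_1=|\beta|^{-1/2}e^{i\vartheta/2},\qquad f_2=gf_1,\qquad
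\varphi=\xi_1/f_1,\qquad \tilde\varphi=H\xi_1/f_1.
$$

Then

$$
\xi_j=f_j(w)\varphi,\qquad \mathrm{Im}(f_1^*f_2)=\pm1,\qquad |\varphi\wedge\tilde\varphi|=|\beta W|. \tag{12}
$$

In Steps 1 to 4, every differential or linear algebraic equation derived for $\varphi$ also holds for $\tilde\varphi$, with the same coefficients.

Equation (10) becomes $n\cdot\varphi=\varphi$. Equation (4) for $f_j\varphi$ gives $D\varphi=\lambda(w)\varphi$, where $f_j'=mf_j^*-\lambda^*f_j$ for $j=1,2$. It follows that

$$
\big(\mathrm{Im}\,f_1^*f_2\big)'=-2\,\mathrm{Re}\,\lambda\;\mathrm{Im}\,f_1^*f_2.
$$

By (12), $\lambda=ik$ with $k$ real. We have obtained

$$
n\cdot\varphi=\varphi,\qquad D\varphi=ik(w)\varphi,\qquad f_j'=mf_j^*+ikf_j. \tag{13}
$$

Let $A=\nabla n$ be the Hessian of $w$, viewed as a self-adjoint endomorphism. It satisfies $An=0$. Substitute (13) into the identity

$$
D(n\cdot\varphi)=(\mathrm{tr}A)\varphi+2\partial_n\varphi-n\cdot D\varphi.
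$$

Since $n\cdot(ik\varphi)=-ik\varphi$, the result is

$$
\partial_n\varphi=-\tfrac12(\mathrm{tr}A)\,\varphi. \tag{14}
$$

The fixed space $E$ of $n\,\cdot$ is a real plane, with basis $\varphi,\tilde\varphi$. For $X\perp n$, the map $c(X)=-iX\cdot$ preserves $E$, is traceless on it, and satisfies $c(X)^2=\langle X,X\rangle$. Put $\nabla_X\varphi=\frac12(1+n\,\cdot)\partial_X\varphi$. Applying $\frac12(1-n\,\cdot)$ to $D\varphi=ik\varphi$ gives

$$
\sum_{j=1}^3c(e^j)\nabla_{e_j}\varphi=k\varphi, \tag{15}
$$

where $e_j$ and $e^j$ are dual bases of $n^\perp$.

**Step 2. The normal lines are complete.** Since $\partial_nn=0$, the integral curves of $n$ are straight lines. Fix $x\in\Omega$, and consider the maximal interval about $s=0$ on which $x+sn\in\Omega$. Quantities without an argument are evaluated at $x$.

Differentiating $An=0$ gives $\partial_nA=-A^2$, whence $A(s)(1+sA)=A$. Consequently $\delta(s)=\det(1+sA)$ does not vanish on the interval. By (14) and (12),

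$$
\varphi(s)=\delta(s)^{-1/2}\varphi,\qquad |\beta W|(s)=|\beta W|/\delta(s). \tag{16}
$$

Suppose the interval had a finite endpoint. Since $g$ moves at constant hyperbolic speed, it stays in a compact subset of its half-plane up to that endpoint. By (16), $|W|$ stays bounded away from zero. The endpoint then belongs to $\Omega$, a contradiction.

So the whole line lies in $\Omega$, and $\delta(s)\neq0$ for all real $s$. Therefore **$A$ has no nonzero real eigenvalue.**

Let $\Sigma$ be a small connected piece of a level set of $w$. The map $(x,s)\mapsto x+sn(x)$ is a local diffeomorphism from $\Sigma\times\mathbb R$ into $\Omega$. By (11), the pull-backs of $f_j$ and $k$ depend only on $s$. The differential of this map along $\Sigma$ is $1+sA$, and $n^\perp$ and $E$ are constant along each normal line.

Write $Q_s=(1+sA)^{-1}$ and insert (16) into (15) at the point $x+sn$. We obtain, at every point of $\Sigma$ and for every real $s$,

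$$
\sum_jc(e^j)\Big[\nabla_{Q_se_j}\varphi-\tfrac12\big(\partial_{Q_se_j}\log\delta\big)\varphi\Big]=k(s)\varphi. \tag{17}
$$

We also record a property of Hessians. The tensor $T(X,Y,Z)=\langle(\partial_XA)Y,Z\rangle$ is totally symmetric. Where $A$ has constant rank, differentiating $AY=0$ for a section $Y$ of $\ker A$ gives $T(X,Y,Z)=-\langle A\partial_XY,Z\rangle$. By symmetry,

$$
T(X,Y,\cdot)=0\quad\text{and}\quad\partial_XY\in\ker A\qquad\text{for }X,Y\in\ker A. \tag{18}
$$

**Step 3. The Hessian is nilpotent.** The space $n^\perp$ has dimension three. By Step 2, $A$ is either nilpotent or has eigenvalues $0,\mu,\mu^*$ on $n^\perp$, with $\mu$ nonreal. Let $P$ be the second elementary symmetric function of the eigenvalues. It is continuous on $\Omega$, and the second case occurs on the open set $U=\{P\ne0\}$. Suppose $U$ is nonempty.

On $U$ we have $\delta=1+s\,\mathrm{tr}A+s^2P$. The plane $\mathrm{im}\,A$ is nondegenerate, and it is Lorentzian because $A$ has nonreal eigenvalues on it. So $\ker A$ is spanned by $n$ and a unit spacelike vector $e\perp n$.

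As $s\to\infty$, the operator $Q_s$ on $n^\perp$ tends to the orthogonal projection onto $e$, and $d\log\delta\to d\log P$. By (17), $k(s)$ has a finite limit $k_\infty$, which is constant on $\Sigma$. Since $\partial_en=0$, the limit of (17) reads

$$
\partial_e\varphi=\tfrac12(\partial_e\log P)\varphi+k_\infty c(e)\varphi. \tag{19}
$$

By (18), $\partial_ee$ and $\partial_ne$ lie in $\ker A$. They are orthogonal to both $e$ and $n$, so they vanish. The integral curves of $e$ are thus straight lines $x+\tau e$. Along them $n$, $e$, $g$, $f_j$ and $k_\infty$ are constant.

Put $B=\nabla e$, which vanishes on $\ker A$. Differentiating $\partial_ee=0$ and $Ae=0$ gives $\partial_eB=-B^2$ and $\partial_eA=-AB$. Hence $A(\tau)(1+\tau B)=A$. Take determinants on $\mathbb R^4/\ker A$, and integrate (19):

$$
P(\tau)=\frac{P}{\det(1+\tau B)},\qquad
\varphi(\tau)=\frac{e^{\tau k_\infty c(e)}\varphi}{\sqrt{\det(1+\tau B)}}. \tag{20}
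$$

As $c(e)$ is traceless, (12) gives $|\beta W|(\tau)=|\beta W|/\det(1+\tau B)$. Both $P$ and $|W|$ therefore stay bounded away from zero on bounded intervals, while $g$ is constant. As in Step 2, the whole line lies in $U$.

The eigenvalues of $c(e)$ are $\pm1$. If $k_\infty\ne0$, then (20) makes $\xi_1=f_1\varphi$ grow exponentially in at least one direction along this line. Hence $k_\infty=0$.

Now return to a normal line, and choose $s_0$ such that $|k(s)|\le m/2$ for $s\ge s_0$. Any solution of $f'=mf^*+ikf$ satisfies there

$$
(\mathrm{Re}\,f^2)'\ge2(m-|k|)|f|^2\ge m\,\mathrm{Re}\,f^2.
$$

The solution with $f(s_0)=1$ grows exponentially. By (12) it is a real linear combination of $f_1$ and $f_2$. The same combination of $\xi_1$ and $\xi_2$ equals $f\,\delta^{-1/2}\varphi$ on the line, so it is not polynomially bounded. This contradiction shows that $U$ is empty.

**Step 4. The Hessian vanishes.** Suppose $A\not\equiv0$. Let $j\in\{1,2\}$ be the largest exponent for which $A^j\not\equiv0$ on $\Omega$, and work in a small open set where $A^j\ne0$. The operator $A^j$ is self-adjoint with square zero, so its image is a null line. Thus

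$$
A^j=\pm\langle N,\cdot\rangle N,
$$

where $N$ is null and analytic, $N\perp n$, and $AN=0$.

Here $\delta=1$ and $Q_s=1-sA+s^2A^2$. The coefficient of $s^j$ in (17) gives $c(N)\nabla_N\varphi=k_j\varphi$ for a real number $k_j$, and likewise for $\tilde\varphi$. Applying $c(N)$ shows that $k_jc(N)$ vanishes on $E$. Hence $k_j=0$. Since $n$ and $w$ are constant along $N$,

$$
N\cdot\partial_N\xi=0\qquad\text{for }\xi=\xi_1,\ H\xi_1. \tag{21}
$$

We claim that $\partial_XN$ is parallel to $N$ whenever $X\perp N$.

- If $j=1$, then $\ker A=N^\perp$. For $X,Y\perp N$, (18) gives $0=T(X,Y,Z)=\pm\langle\partial_XN,Y\rangle\langle N,Z\rangle$ for all $Z$. The claim follows.
- If $j=2$, then $\ker A=\mathrm{span}(N,n)$. We can write $A=a_1(N\otimes e+e\otimes N)+a_2N\otimes N$, where $a_1\ne0$ and $e$ is a unit vector orthogonal to $N$ and $n$. Differentiating $\mathrm{tr}A^3=0$ and $\mathrm{tr}A^2=0$ gives $T(\cdot,N,N)=T(\cdot,N,e)=0$, and (18) gives $T(\cdot,N,n)=0$. As $N^\perp=\mathrm{span}(N,e,n)$, we get $A\partial_XN=0$ for $X\perp N$. Also $\langle\partial_XN,n\rangle=-\langle N,AX\rangle=0$, and the claim follows.

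The open set is therefore foliated by pieces of null hyperplanes. After rescaling $N$, these are

$$
\Pi_u=\{x:\ \langle N(u),x\rangle=\ell(u)\},
$$

with $N$ and $\ell$ analytic on a small interval. Put $\rho(u,x)=\langle N'(u),x\rangle-\ell'(u)$. On the foliated set $N+\rho\nabla u=0$, so $\rho\ne0$ there. Reversing $u$ if necessary, we take $\rho>0$.

For fixed $u$, choose a null vector $V$ with $\langle N,V\rangle=1$, and orthonormal vectors $e_1,e_2$ orthogonal to $N$ and $V$. Multiplying (4) by $N\cdot$ and using (21) gives, on a leaf,

$$
2\partial_N\xi=\Big(m+\sum_{a=1}^2e_a\cdot\partial_{e_a}\Big)(N\cdot\xi).
$$

All derivatives here are tangent to the leaf, and $N\cdot\xi$ is constant along $N$. Hence $\partial_N^2\xi=0$ for $\xi=\xi_1$ and $\xi=H\xi_1$, and so also for $\xi_1^\pm$.

Consider the analytic manifold

$$
O=\{(u,x):\ x\in\Pi_u,\ \rho(u,x)>0\}.
$$

Its fibres over $u$ are convex, and a curve transverse to the foliation gives a section, so $O$ is connected. The projection $(u,x)\mapsto x$ is a local diffeomorphism. By Lemma 1(c), $\partial_{N(u)}^2\xi_1=0$ on all of $O$. The following lemma, applied with $r=1$ and then with $r=0$, gives $\xi_1=0$ on an open subset of $\Omega$. This is impossible, so $A\equiv0$.

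**Lemma 4.** *Let $v$ be a tempered solution of $\Box v=m^2v$, and let $r\in\{0,1\}$. If $\partial_{N(u)}^{r+1}v=0$ on $O$, then $\partial_{N(u)}^{r}v=0$ on $O$.*

*Proof.* Regard $\Lambda(u,x)=\partial_{N(u)}^{r+1}v(x)$ as a function of five independent variables. It vanishes on $O$, which is an open part of the hypersurface $\langle N(u),x\rangle=\ell(u)$. Its differential there is thus proportional to $\rho\,du+\langle N,dx\rangle$. With $h=\partial_{N(u)}^rv$, this gives

$$
\rho\,\partial_V\Lambda=\partial_u\Lambda=(r+1)\partial_{N'}h.
$$

Now fix $u$, and write $\Box=2\partial_V\partial_N+\Delta_\perp$. The Klein–Gordon equation for $h$ yields

$$
\Delta_\perp h+\frac{2(r+1)}{\rho}\,\partial_{N'}h=m^2h\qquad\text{on }\Pi_u\cap\{\rho>0\}. \tag{22}
$$

Both $h$ and $\rho$ are constant along $N$ on this set. So (22) is an equation on part of the Euclidean plane $\Pi_u/\mathbb RN$. The function $h$ is polynomially bounded there, since it equals $v(x)$ when $r=0$ and $v(x+N)-v(x)$ when $r=1$.

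If $N'$ is parallel to $N$, then $\rho$ is constant, and (22) is $\Delta_\perp h=m^2h$ on the whole plane. The Fourier transform gives $h=0$.

Otherwise choose Cartesian coordinates $(y_1,y_2)$ with $y_1=\rho/\langle N',N'\rangle^{1/2}$. Equation (22) becomes

$$
h_{11}+\frac{2r+2}{y_1}h_1+h_{22}=m^2h,\qquad y_1>0.
$$

The function $h$ is smooth up to $y_1=0$, and the equation forces $h_1=0$ there. Hence $h(|Y|,y_2)$, with $Y\in\mathbb R^{2r+3}$, is a polynomially bounded $C^2$ solution of $\Delta h=m^2h$ on $\mathbb R^{2r+4}$. Again $h=0$. ∎

**Step 5. The global form.** On a ball in $\Omega$, the vector $n$ is now constant, and we may take $w=\langle n,x\rangle$. By (14), $\varphi$ and $\tilde\varphi$ are constant along $n$. Then (13) forces $k$ to be a constant $M$. Replacing $n$ by $-n$ multiplies $\varphi$ by $\pm i$ and changes the sign of $M$, so we take $M\ge0$.

Extend $f_1,f_2$ to all real $w$ as solutions of $f'=mf^*+iMf$. The identity $\mathrm{Im}(f_1^*f_2)=\pm1$ persists, so $f_1$ has no zeros. Define $\varphi^\pm=\xi_1^\pm/f_1$ on $\mathbb R^4$. On the ball $\varphi^\pm=\frac12(\varphi\pm i\tilde\varphi)$, and hence

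$$
\xi_2^\pm=f_2\varphi^\pm,\qquad\partial_n\varphi^\pm=0,\qquad n\cdot\varphi^\pm=\varphi^\mp.
$$

Each of these relations has the form covered by Lemma 1(c). For the last one, recall that $n\,\cdot$ is antilinear. They therefore hold on $\mathbb R^4$. With $\varphi=\varphi^++\varphi^-$, we have globally

$$
\xi_j=f_j(w)\varphi,\qquad n\cdot\varphi=\varphi,\qquad\partial_n\varphi=0,\qquad D\varphi=iM\varphi,
$$

where the last equation follows from (4). Since $f_j''=(m^2-M^2)f_j$, polynomial boundedness requires $M\ge m$.

Finally, apply a proper orthochronous Lorentz transformation taking $n$ to $\partial_z$. Then $n\cdot\varphi=\sigma_1\varphi^*$, so $\varphi=(\zeta,\zeta^*)$ with $\zeta$ tempered and independent of $z$. The equation $D\varphi=iM\varphi$ becomes (5). The field $\psi=\hat\xi_1+i\hat\xi_2$ takes the form (7), with

$$
F=f_1+if_2,\qquad G=i(f_1^*+if_2^*).
$$

These functions satisfy (6), with $|F|^2-|G|^2=-4\,\mathrm{Im}(f_1^*f_2)\ne0$. Thus $\psi$ is planar, and the theorem is proved. ∎

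### D. Characterization table

The table lists the nonzero tempered singular solutions of (1), up to Lorentz transformations.

| Class | General solution | Free data |
|---|---|---|
| Type-(4), $M>m$ | $(F\zeta,F\zeta^*,G\zeta,-G\zeta^*)^T$, periodic in $z$ | $M$, $c_\pm$ as in (8), and a solution $\zeta$ of (5) |
| Type-(4), $M=m$ | $(F\zeta,F\zeta^*,G\zeta,-G\zeta^*)^T$, linearly growing in $z$ | $F_0,G_0$ as in (9), and a solution $\zeta$ of (5) |
| Type-(5) | $\lambda\,(\xi,-\sigma_2\xi^*)^T$ | a constant $\lambda\ne0$ and a solution $\xi$ of (4) |
| Type-(6) | none | none |

Type-(6) values occur only inside planar fields, on the discrete and possibly empty family of parallel hyperplanes where $FG=0$.

It follows that a single point decides the form of a tempered singular solution. If it is a flagpole at one point, it is a constant multiple of a Majorana solution everywhere. If it is a flag-dipole or a dipole at one point, it is planar everywhere.

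## V. Final remarks

We have obtained the general tempered singular solution of the free massive Dirac equation. The table of [2] allows the parameters of a flag-dipole to vary freely from point to point. The field equation leaves much less freedom. The ratio $|\psi_R|/|\psi_L|$ depends on a single linear coordinate $z$, through the explicit functions (8) or (9), and the current is tangent to the hyperplanes of constant $z$. Such a field can be localized in two spatial directions. It cannot decay in the third, because $|F|^2+|G|^2$ is bounded below by the nonzero constant $\big||F|^2-|G|^2\big|$.

The growth hypothesis cannot be replaced by an exponential bound, however small the rate. Indeed, formula (7) with $0\le M<m$ gives singular solutions outside the theorem that grow like $e^{\sqrt{m^2-M^2}\,|z|}$.

At faster growth the planar structure itself is lost. If $a(t-z,x^1,x^2)$ solves $(\partial_1^2+\partial_2^2)a=m^2a$, then

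$$
\psi=\Big(a,\;0,\;0,\;\tfrac im(\partial_1+i\partial_2)a\Big)^T
$$

is a singular solution of (1). When $a$ is the modified Bessel function $I_0$ of $m$ times the distance to the $z$ axis, this solution is smooth everywhere, and the level sets of $|\psi_L|/|\psi_R|$ are cylinders.

We have not classified solutions of exponential growth, or solutions defined only on part of space-time, such as those of [9]. Nor does the theorem cover mass dimension one fields, which obey only the Klein–Gordon equation. The separation of frequencies in Lemma 3 uses only the mass shell, so it remains available for that problem.

## References

[1] P. Lounesto, *Clifford Algebras and Spinors*, 2nd ed., Cambridge University Press (2001).

[2] R. T. Cavalcanti, *Classification of singular spinor fields and other mass dimension one fermions*, Int. J. Mod. Phys. D **23**, 1444002 (2014), arXiv:1408.0720.

[3] G. Papadopoulos, *On the geometry and quantum theory of regular and singular spinors*, arXiv:2401.09254.

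[4] L. Fabbri and R. J. Bueno Rogerio, *Polar form of spinor fields from regular to singular: the flag-dipoles*, arXiv:2004.14155.

[5] R. da Rocha, L. Fabbri, J. M. Hoff da Silva, R. T. Cavalcanti and J. A. Silva-Neto, *Flag-dipole spinor fields in ESK gravities*, arXiv:1302.2262.

[6] A. I. Kechriniotis, C. A. Tsonos, K. K. Delibasis and G. N. Tsigaridas, *On the connection between the solutions to the Dirac and Weyl equations and the corresponding electromagnetic four-potentials*, Commun. Theor. Phys. **72**, 045201 (2020).

[7] G. N. Tsigaridas, A. I. Kechriniotis, C. A. Tsonos and K. K. Delibasis, *Degenerate solutions to the Dirac equation for massive particles and their applications in quantum tunneling*, arXiv:2010.09844.

[8] G. N. Tsigaridas, A. I. Kechriniotis, C. A. Tsonos and K. K. Delibasis, *Degenerate wave-like solutions to the Dirac equation for massive particles*, arXiv:2209.10933.

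[9] L. Fabbri, *Spinors beyond Dirac, Weyl and Majorana: the flag-dipoles*, arXiv:2601.16867.

[10] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Princeton University Press (2000).

[11] C. Bär, P. Gauduchon and A. Moroianu, *Generalized cylinders in semi-Riemannian and spin geometry*, Math. Z. **249**, 545 (2005).

[12] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Springer (2019).

[13] F. G. Friedlander, *Simple progressive solutions of the wave equation*, Proc. Cambridge Philos. Soc. **43**, 360 (1947).
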